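\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{mdframed}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\tvt}{\tilde\vartheta}
\newcommand{\vtB}{\vartheta_B}
\newcommand{\lvt}{\underline{\vartheta}}
\newcommand{\uvt}{\overline{\vartheta}}
\newcommand{\vc}[1]{{\bf #1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vg}{\vc{g}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\bfom}{\boldsymbol{\omega}}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\Ds}{\mathbb{D}_x}
\newcommand{\bS}{\mathbb{S}}
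\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ep}{\varepsilon}
\newcommand{\D}{{\rm d}}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\iO}{\int_\Omega}
\newcommand{\iT}{\int_{S_T}}
\newcommand{\esup}{\operatorname*{ess\,sup}}

\title{Time periodic motion of heated compressible fluids\\ under arbitrary bounded forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Navier--Stokes--Fourier system with a prescribed time periodic wall temperature has a time periodic weak solution for every bounded periodic volume force and every total mass, in two and three dimensions. The heat conductivity may grow like $\vt^\beta$ with any $\beta>\frac{12}{5}$, which includes the radiative value $\beta=3$. Any $\beta\geq 2$ is allowed if the entropy vanishes at absolute zero at a mild power rate. The earlier result required a potential force and $\beta>6$.
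\end{abstract}

\tableofcontents

\section{Introduction}

A viscous gas that is heated through the walls of its container and stirred periodically should admit a periodic regime, however strong the heating and the stirring are. We study this question in a bounded domain $\Omega\subset R^d$, $d=2,3$. The density $\vr$, the velocity $\vu$ and the absolute temperature $\vt$ obey the Navier--Stokes--Fourier system
\begin{mdframed}
\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0,\label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\vr\,\bfom\times\vu+\Grad p&=\Div\bS+\vr\vg,\label{i2}\\
\partial_t(\vr e)+\Div(\vr e\vu)-\Div(\kappa(\vt)\Grad\vt)&=\bS:\Ds\vu-p\,\Div\vu,\label{i3}\\
\vu|_{\partial\Omega}=0,\qquad \vt|_{\partial\Omega}&=\vtB.\label{i4}
\end{align}
\end{mdframed}
Here $\Ds\vu$ is the symmetric gradient,
\[
\bS=\mu(\vt)\Big(2\Ds\vu-\frac23\Div\vu\,\mathbb I\Big)+\eta(\vt)\Div\vu\,\mathbb I,
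\]
and $\bfom$ is a constant rotation vector (normal to the plane if $d=2$). The force $\vg$ and the wall temperature $\vtB$ are $T$--periodic in time.

For small smooth data, periodic solutions go back to Valli and Zaj\c aczkowski \cite{VZ}. Large data were treated for isentropic flows in \cite{FMPS}. For the full system with a Robin condition on the temperature, they were treated by Feireisl, Mucha, Novotn\'y and Pokorn\'y \cite{FMNP} and by Axmann and Pokorn\'y \cite{AP}. The Robin condition controls the heat flux through the wall, and these two papers cover bounded forces and the radiative conductivity $\kappa\approx1+\vt^3$.

Under the Dirichlet condition \eqref{i4} this flux is unknown. The closest work is that of Feireisl, Gwiazda and \'Swierczewska-Gwiazda \cite{FGS}, who obtained a periodic weak solution provided
\begin{equation}\label{i5}
\vg=\Grad G,\qquad \kappa\approx1+\vt^\beta\ \mbox{with}\ \beta>6.
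\end{equation}
They conjectured that a general force is admissible if $d=2$ or if the mass is small. Feireisl and Kwon \cite{FK} allowed tangentially moving walls, with a hard--sphere pressure and again under \eqref{i5}. The restriction $\beta>6$ also appears in the initial value problem \cite{CF} and in the study of absorbing sets \cite{FS}.

We prove the conjecture with no restriction on the mass in either dimension, and we lower $\beta$ past the radiative value. Two obstacles must be removed. First, the ballistic energy inequality of \cite{CF} contains the term $\vt^3\vu\cdot\Grad\tvt$, where $\tvt$ extends $\vtB$. For a fixed $\tvt$, absorbing it directly in the dissipation requires $\beta>6$. Second, the pressure exponent $\frac53$ is critical for the standard estimate of the work of a non--potential force when $d=3$. The proof has three ingredients.
\begin{itemize}
\item \emph{A test temperature built from the solution.} Our $\tvt$ has a logarithmic boundary layer of Hopf type \cite{H}, cf.\ \cite{G,FK}. The layer is thinned ahead of each burst of dissipation, so that $\partial_t\tvt$ has a favourable sign and compensates the transport term. Boundary layers adapted to the dissipation were used for a different purpose by Vasseur and Yang \cite{VY}.
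\item \emph{A pressure bound in thin layers at the wall}, which pays for the restoration of the boundary layer.
\item \emph{An interaction Morawetz estimate}, which shows that the mass cannot stay concentrated. The functional comes from the theory of the Schr\"odinger equation \cite{CKSTT,PV}. We use it through a potential of the density, as is done for steady flows in \cite{FGSt}.
\end{itemize}

Section \ref{M} contains the hypotheses and the theorem. Approximate solutions are constructed in Section \ref{A}. The new estimates are in Section \ref{U}, and the proof is completed in Section \ref{C}.

\section{Main result}\label{M}

\subsection{Constitutive theory}

We use the equation of state of \cite{FN,FGS}. With $Z=\vr/\vt^{3/2}$ and $a>0$,
\begin{equation}\label{M1}
p=\vt^{\frac52}P(Z)+\frac a3\vt^4,\qquad \vr e=\frac32\vt^{\frac52}P(Z)+a\vt^4,\qquad S\equiv\vr s=\vr\,\cS(Z)+\frac{4a}3\vt^3 .
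\end{equation}
The function $P\in C^1[0,\infty)$ satisfies
\begin{equation}\label{M2}
P(0)=0,\quad P'>0\ \mbox{on}\ [0,\infty),\quad 0<\fm(Z)\equiv\frac{\frac53P(Z)-P'(Z)Z}{Z}\leq c,\quad \lim_{Z\to\infty}\frac{P(Z)}{Z^{5/3}}>0 .
\end{equation}
The entropy is determined by Gibbs' relation and the Third law of thermodynamics,
\begin{equation}\label{M3}
\cS'(Z)=-\frac32\frac{\fm(Z)}Z,\qquad \lim_{Z\to\infty}\cS(Z)=0 .
\end{equation}
The transport coefficients belong to $C^1[0,\infty)$, and for some $c>1$,
\begin{equation}\label{M4}
\frac{1+\vt}{c}\leq\mu(\vt),\quad |\mu'(\vt)|\leq c,\quad 0\leq\eta(\vt)\leq c(1+\vt),\quad \frac{1+\vt^\beta}{c}\leq\kappa(\vt)\leq c(1+\vt^\beta).
\end{equation}
Finally, let $\nu\geq0$ be any exponent such that
\begin{equation}\label{M5}
\cS(Z)\leq cZ^{-\nu}\quad\mbox{for}\ Z\geq1 .
\end{equation}
The choice $\nu=0$ is always possible, so \eqref{M5} is not an additional hypothesis.

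We have $P'(Z)\gtrsim1+Z^{2/3}$, and $\cS(Z)\lesssim1+|\log Z|$ for $Z\leq1$. Hence
\begin{gather}
\vr^{\frac53}+\vt^4\lesssim p\approx\vr e\lesssim1+\vr^{\frac53}+\vt^4,\qquad \partial_\vr p\gtrsim\vt+\vr^{\frac23},\label{M6}\\
0\leq S\lesssim1+\vr+\vt^3,\qquad S\lesssim 1+\vt^3+\vr^{1-\nu}\vt^{\frac{3\nu}2}.\label{M7}
\end{gather}
Moreover, $S$ is strictly increasing in $\vt$ for each $\vr\geq0$.

\subsection{Weak solutions}

Let $S_T=R/T\mathbb Z$, and let $\iint$ denote the integral over $S_T\times\Omega$. We write $L^qL^r$ for $L^q(S_T;L^r(\Omega))$, and likewise for Sobolev spaces. Set
\[
\cE=\frac12\vr|\vu|^2+\vr e,\qquad \sigma=\frac1\vt\,\bS:\Ds\vu+\frac{\kappa(\vt)}{\vt^2}|\Grad\vt|^2,\qquad D_t=\partial_t+\vu\cdot\Grad .
\]

\begin{mdframed}
\begin{Definition}[{\bf weak solution}]\label{D1}
A triple $(\vr,\vt,\vu)$, with $\vr\geq0$ and $\vt>0$ a.e., is a \emph{time periodic weak solution} of \eqref{i1}--\eqref{i4} if the following conditions hold.
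\begin{itemize}
\item {\bf Regularity.} $\vr\in C_{\rm weak}(S_T;L^{5/3})$, $\vr\vu\in C_{\rm weak}(S_T;L^{5/4})$, $\cE\in L^\infty L^1$, $\sigma\in L^1L^1$, and
\[
\vu,\ \vt-\vtB\in L^2W^{1,2}_0,\qquad \vt^{\beta/2},\ \log\vt\in L^2W^{1,2}.
\]
\item {\bf Mass.} For $\varphi\in C^1(S_T\times\Ov\Omega)$, both for $b(\vr)=\vr$ and for $b\in C^1(R)$ with $b'\in C_c(R)$,
\begin{equation}\label{w1}
\iint\Big[b(\vr)D_t\varphi+\big(b(\vr)-\vr b'(\vr)\big)\varphi\,\Div\vu\Big]=0 .
\end{equation}
\item {\bf Momentum.} For $\bfphi\in C^1_c(S_T\times\Omega;R^d)$,
\begin{equation}\label{w2}
\iint\Big[\vr\vu\cdot D_t\bfphi+p\,\Div\bfphi\Big]=\iint\Big[\bS:\Grad\bfphi-\vr(\vg-\bfom\times\vu)\cdot\bfphi\Big].
\end{equation}
\item {\bf Entropy.} In $\mathcal D'(S_T\times\Omega)$,
\begin{equation}\label{w3}
\partial_tS+\Div\Big(S\vu-\frac{\kappa}{\vt}\Grad\vt\Big)\geq\sigma .
\end{equation}
\item {\bf Ballistic energy.} For every Lipschitz function $\tvt>0$ on $S_T\times\Ov\Omega$ with $\tvt|_{\partial\Omega}=\vtB$, in $\mathcal D'(S_T)$,
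\begin{equation}\label{w4}
\frac{\D}{\D t}\iO(\cE-\tvt S)+\iO\tvt\sigma\leq\iO\Big[\vr\vg\cdot\vu-SD_t\tvt+\frac\kappa\vt\Grad\vt\cdot\Grad\tvt\Big].
\end{equation}
\end{itemize}
\end{Definition}
\end{mdframed}
This is the periodic version of the concept introduced in \cite{CF} and used in \cite{FGS,FK}, with Lipschitz rather than $C^1$ functions $\tvt$.

\subsection{Main result}

\begin{mdframed}
\begin{Theorem}[{\bf time periodic solutions}]\label{T1}
Let $\Omega\subset R^d$, $d=2,3$, be a bounded domain of class $C^{2+\gamma}$, $\gamma>0$. Assume \eqref{M1}--\eqref{M5} with
\begin{equation}\label{M8}
\beta\geq2\qquad\mbox{and}\qquad\beta>\frac{12}5(1-\nu).
\end{equation}
Let $\vg\in L^\infty(S_T\times\Omega;R^d)$, and let $\vtB>0$ be Lipschitz on $S_T\times\Ov\Omega$.

Then for every $M_0>0$ the problem \eqref{i1}--\eqref{i4} has a time periodic weak solution with $\iO\vr(t,\cdot)=M_0$ for all $t\in S_T$.
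\end{Theorem}
\end{mdframed}

\begin{Remark}
With $\nu=0$, the theorem covers every equation of state admitted in \cite{FGS} and every $\beta>\frac{12}5$. If $\nu>\frac16$, it covers every $\beta\geq2$. The entropy of a degenerate Fermi gas is linear in $\vt$ at low temperatures, which corresponds to $\nu=\frac23$. An explicit example with $\nu=1$ is $P(Z)=Z$ for $Z\leq1$ and $P(Z)=\frac35Z^{5/3}+\frac25$ for $Z>1$.
\end{Remark}

We fix constants with $0<2\lvt\leq\vtB\leq\uvt$, and we write
\[
\ell(x)={\rm dist}(x,\partial\Omega),\qquad \Omega_r=\{x\in\Omega:\ \ell(x)<r\}.
\]
We also fix $r_0\in(0,1)$ such that $\ell$ is of class $C^2$ on $\Ov{\Omega_{2r_0}}$.

\section{Approximate problem}\label{A}

For $0<\delta\leq1$, put $\Pi_\delta(\vr)=\delta(\vr^2+\vr^8/7)$ and
\[
p_\delta=p+\delta(\vr^2+\vr^8),\qquad \cE_\delta=\cE+\Pi_\delta(\vr),\qquad \kappa_\delta=\kappa+\delta\vt^8 .
\]
Let $\sigma_\delta$ be $\sigma$ with $\kappa_\delta$ in place of $\kappa$. A \emph{$\delta$--solution} is a triple satisfying Definition \ref{D1} with $p_\delta,\cE_\delta,\kappa_\delta,\sigma_\delta$ in place of $p,\cE,\kappa,\sigma$.

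\begin{Proposition}[{\bf approximate solutions}]\label{P1}
For each $\delta\in(0,1]$ there is a $\delta$--solution of mass $M_0$ with $\vr\in L^9(S_T\times\Omega)$ and $\vt\in L^8(S_T\times\Omega)$.
\end{Proposition}

The construction follows the Galerkin and artificial diffusion scheme of \cite{FN,FMNP}. We give it in detail because the penalization used in \cite{FGS} depends on the force being potential.

\subsection{Coercivity and a cut--off function}

Suppose that $\vu=0$ and $\vt\leq\uvt$ on $\partial\Omega$. The functions
\[
f=(\vt-\uvt)^+,\qquad H=\big(\vt^{\beta/2}-\uvt^{\beta/2}\big)^++\sqrt\delta\,\big(\vt^4-\uvt^4\big)^+
\]
have zero trace. By \eqref{M4}, $\beta\geq2$, and the inequalities of Korn and Hardy,
\begin{equation}\label{A1}
\iO\Big(|\Grad\vu|^2+|\Grad\vt|^2+|\Grad\log\vt|^2+|\Grad H|^2+\frac{|\vu|^2+f^2+H^2}{\ell^2}\Big)\lesssim\iO\sigma_\delta,\qquad \kappa_\delta\approx1+H^2 ,
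\end{equation}
uniformly in $\delta$.

For $0<\zeta<1$, let $c_\zeta=(e^{1/\zeta}-1)^{-1}$ and
\[
\Phi(L)=1-\zeta\log(1+L/c_\zeta)\ \ \mbox{for}\ 0\leq L\leq1,\qquad \Phi(L)=0\ \ \mbox{for}\ L\geq1 .
\]
This function is Lipschitz and decreases from $1$ to $0$. On $(0,1)$ it satisfies
\begin{equation}\label{A2}
L|\Phi'(L)|\leq\zeta,\qquad \zeta/2\leq|\Phi'(L)|\leq C(\zeta).
\end{equation}

\subsection{Compactness tools}\label{CT}

In each of our three limit passages we have a sequence $(\vr_n,\vt_n,\vu_n)$ for which $\esup_t\iO\cE_\delta+\iint\sigma_\delta$ is bounded. We pass to subsequences freely and denote weak limits by a bar.

The sequences $\vr_n$, $\vt_n$, $\vr_n\vu_n$, $S_n$ are bounded in $L^\infty L^q$ with $q=\frac53,4,\frac54,\frac43$, respectively. Interpolation with \eqref{A1} bounds $\vt_n$ in $L^{14/3}L^{14/3}$. Since $H_n$ is bounded in $L^2L^6$ and a small power of it is bounded in $L^\infty L^1$, the sequence $\kappa_\delta(\vt_n)$ is bounded in $L^qL^q$ for some $q>1$. The same then holds for the flux, because $\kappa_\delta|\Grad\vt_n|/\vt_n\leq(\kappa_\delta\sigma_\delta)^{1/2}$.

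Call a sequence $F_n$ \emph{regular in time} if it is bounded in $L^\infty L^q$ for some $q>\frac65$ and $\partial_tF_n=\Div\vc A_n+B_n$, where $\vc A_n$ is bounded in $L^1$ and $B_n$ is locally bounded in the space of measures. By the Aubin--Lions lemma, $F_n$ is then precompact in $L^2W^{-1,2}_{\rm loc}$. Therefore
\begin{equation}\label{A3}
\Ov{FG}=\Ov F\,\Ov G\quad\mbox{whenever $G_n$ is bounded in}\ L^2W^{1,2}.
\end{equation}
An entropy inequality such as \eqref{w3} makes $S_n$ regular in time. Indeed, its defect is a nonnegative measure, which is bounded locally by testing with functions of $x$ alone.

\begin{Lemma}\label{L1}
If $S_n$ and $b(\vr_n)$ are regular in time for all $b\in C_c^\infty(R)$, then a subsequence of $\vt_n$ converges a.e.
\end{Lemma}

\begin{proof}
We use the argument of \cite[Chapter 3]{FN}. Apply \eqref{A3} to $b(\vr_n)$ and to bounded Lipschitz functions of $\vt_n$. This shows that the Young measure of $(\vr_n,\vt_n)$ is a product $\mathcal V^\vr\otimes\mathcal V^\vt$. Applying \eqref{A3} to $S_n$ and $\arctan\vt_n$ then gives
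\[
\int\big(S(r,z)-S(r,z')\big)(\arctan z-\arctan z')\,\D\mathcal V^\vr(r)\,\D\mathcal V^\vt(z)\,\D\mathcal V^\vt(z')=0 .
\]
Since $S$ is strictly increasing in the temperature, $\mathcal V^\vt$ is a Dirac mass.
\end{proof}

Suppose now that $\vr_n$ and $\vt_n$ both converge a.e., that $p_\delta(\vr_n,\vt_n)$ is equi--integrable, and that $\vr_n\vu_n$ is precompact in $L^2W^{-1,2}_{\rm loc}$. Then every term in \eqref{w1}--\eqref{w4} passes to the limit, for the following reasons.
\begin{itemize}
\item The pressure and the internal energy converge in $L^1$.
\item $S_n$ and $\vr_n$ converge in $L^2L^{6/5}$, and the viscosities converge in $L^2L^2$.
\item $\vr_n\vu_n\otimes\vu_n$ is bounded in $L^2L^{30/29}$ and converges weakly by \eqref{A3}.
\item The flux is the gradient of $\int_1^{\vt_n}\kappa_\delta(z)z^{-1}\D z$, which converges in $L^1$.
\item The entropy production is lower semicontinuous. It is a nonnegative quadratic form in $(\Grad\vu_n,\Grad\vt_n)$ whose coefficients converge a.e.
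\end{itemize}
The regularity and the boundary values in Definition \ref{D1} follow from \eqref{A1} and the equations.

For the densities we quote two known results. Let $T_k(z)=kT(z/k)$, where $T$ is smooth and concave, $T(z)=z$ for $z\leq1$, and $T(z)=2$ for $z\geq3$.

\begin{Lemma}[{\cite[Sections 3.6.5, 3.7.4, 3.7.5]{FN}}]\label{L2}
Assume the above bounds. Let $\vt_n\to\vt$ a.e., and let $p_\delta(\vr_n,\vt_n)$ be bounded in $L^qL^q$ for some $q>1$.

{\rm (i)} If \eqref{w1} and \eqref{w2} hold with the pressure $p_\delta$, then for $b=T_k$ we have, in the sense of distributions,
\begin{equation}\label{A4}
\Ov{p_\delta\,b(\vr)}-\Ov{p_\delta}\ \Ov{b(\vr)}=\Big(\frac43\mu(\vt)+\eta(\vt)\Big)\Big(\Ov{b(\vr)\Div\vu}-\Ov{b(\vr)}\,\Div\vu\Big).
\end{equation}
The identity holds with $b(\vr)=\vr$ in the limit of vanishing artificial diffusion $\ep_n\Delta_x\vr_n$, provided $\vr_n$ is bounded in $L^\infty L^8\cap L^9L^9$ and $\sqrt{\ep_n}\Grad\vr_n$ is bounded in $L^2L^2$.

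{\rm (ii)} If \eqref{w1} holds and $\sup_k\limsup_n\|T_k(\vr_n)-T_k(\vr)\|_{L^qL^q}<\infty$ for some $q>2$, then the limit $(\vr,\vu)$ satisfies \eqref{w1}.
\end{Lemma}

These results are local. Their proofs use neither initial data nor boundary conditions, and they involve the temperature only through its a.e.\ convergence and its bounds in $L^\infty L^4\cap L^2W^{1,2}$. In (ii), $\vr_n$ and $\vu_n$ are extended by zero. In (i), one tests the momentum equation with $\varphi\Grad\Delta_x^{-1}b(\vr_n)$, where $\varphi$ has compact support. These test functions converge uniformly, so the force $\vr_n(\vg-\bfom\times\vu_n)$ does not contribute. The term $\ep_n\Div(\vu_n\otimes\Grad\vr_n)$ of our scheme contributes $O(\sqrt{\ep_n})$.

\subsection{Galerkin approximation}

For the rest of Section \ref{A}, $\delta$ is fixed and constants may depend on it. Let $X_N\subset C_c^\infty(\Omega;R^d)$ be increasing finite--dimensional spaces whose union is dense in $W^{1,q}_0$ for all $q<\infty$. Let $\vtB^N$ be mollifications of a Lipschitz extension of $\vtB$ with values in $[2\lvt,\uvt]$.

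For small $\ep>0$, set $\vc J=\vr\vu-\ep\Grad\vr$ and $s_m=\cS(Z)$. We look for $T$--periodic functions $\vr>0$, $\vt>0$ and $\vu(t)\in X_N$ such that
\begin{gather}
\partial_t\vr+\Div\vc J=0,\qquad \Grad\vr\cdot\vc n|_{\partial\Omega}=0,\qquad \iO\vr=M_0,\label{G1}\\
\partial_tS+\Div\Big(S\vu-\ep s_m\Grad\vr-\frac{\kappa_\delta}\vt\Grad\vt\Big)=\sigma_\delta+\ep\Big(\frac1\vt-\vt^4\Big),\qquad \vt|_{\partial\Omega}=\vtB^N,\label{G2}
\end{gather}
and such that $\vc w=\vu$ solves, for all $\bfphi\in X_N$,
\begin{equation}\label{G3}
\iO\Big[\Big(\big(\vr+\tfrac1N\big)\partial_t\vc w+(\vc J\cdot\Grad)\vc w+\vr\,\bfom\times\vc w\Big)\cdot\bfphi+\bS(\vt,\Ds\vc w):\Grad\bfphi\Big]=\iO\big[p_\delta\Div\bfphi+\vr\vg\cdot\bfphi\big].
\end{equation}

\medskip\noindent{\bf Step 1: a fixed point.}
Let $\|\vu\|_{C^{1/4}(S_T;X_N)}\leq R$. The period map of the parabolic equation in \eqref{G1} is compact and strongly positive, and it preserves the mass. By the Krein--Rutman theorem and Schauder estimates, \eqref{G1} has a unique periodic solution. This solution is classical and depends continuously on $\vu$. The functions $\vr$, $1/\vr$, $\partial_t\vr$ and $\Grad\vr$ are bounded uniformly on the ball.

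Let $K'=\kappa_\delta$ and $y=K(\vt)$. After multiplication by $\vt$, equation \eqref{G2} reads
\begin{equation}\label{G4}
\frac{\frac94\fm\vr+4a\vt^3}{\kappa_\delta}\,\partial_ty+\frac{\frac94\fm\vc J+4a\vt^3\vu}{\kappa_\delta}\cdot\Grad y-\Delta_xy=F,
\end{equation}
where
\[
F=\bS:\Ds\vu+\ep(1-\vt^5)+\frac32\fm\vt\Big(\partial_t\vr+\frac{\vc J\cdot\Grad\vr}\vr\Big)-\frac{4a}3\vt^4\Div\vu .
\]
There are numbers $0<\vt_1<\lvt$ and $\vt_2>\uvt$, depending on $R$, such that $F>0$ for $\vt\leq\vt_1$ and $F<0$ for $\vt\geq\vt_2$.

Given $z\in C(S_T\times\Ov\Omega)$, truncate $z$ to the interval $[K(\vt_1),K(\vt_2)]$, and let $\vt$ be the image of the result under $K^{-1}$. With this $\vt$ in the coefficients and in $F$, equation \eqref{G4} is linear and uniformly parabolic, with continuous coefficients. It has a unique periodic solution $y$ with boundary values $K(\vtB^N)$, and $y\in W^{2,1}_q$ for all $q<\infty$. The maximum principle and the Krylov--Safonov estimate bound a H\"older norm of $y$ independently of $z$ and $\vu$; see \cite[Chapter VII]{L}.

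With the same $\vt$, \eqref{G3} is a linear system of ordinary differential equations for $\vc w$. By \eqref{G1}, its homogeneous part strictly decreases $\iO(\vr+\frac1N)|\vc w|^2$. Hence it has a unique periodic solution, which is bounded in $W^{1,\infty}(S_T;X_N)$.

Put $\tau=\min\{1,R/\|\vc w\|_{C^{1/4}}\}$. The map $(\vu,z)\mapsto(\tau\vc w,y)$ is continuous and has precompact range, so Schauder's theorem gives a fixed point. By the sign of $F$ and the maximum principle, the truncation is inactive at the fixed point. Thus \eqref{G1} and \eqref{G2} hold, and $\vu$ solves \eqref{G3} with the right--hand side multiplied by $\tau\in(0,1]$. If $\tau<1$, then $\|\vu\|_{C^{1/4}}=R$.

\medskip\noindent{\bf Step 2: bounds independent of $R$ and $N$.}
Let $\tvt>0$ be Lipschitz, with $\tvt=\vtB^N$ on $\partial\Omega$. Test \eqref{G2} with $\vt-\tvt$, test \eqref{G1} with $\partial_\vr(\vr e)|_S+\Pi_\delta'(\vr)$, and test the momentum equation with $\vu/\tau$. Gibbs' relation gives
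\[
s_m\Grad\vt+\Grad\big(\partial_\vr(\vr e)|_S\big)=\frac{\partial_\vr p}{\vr}\Grad\vr+\frac32\fm\Grad\vt .
\]
Introduce
\[
\mathcal B=\iO\Big[\frac{\vr+1/N}{2\tau}|\vu|^2+\vr e+\Pi_\delta-\tvt S\Big],\qquad G=\Big(\Pi_\delta''+\frac{\partial_\vr p}\vr\Big)|\Grad\vr|^2\gtrsim\Big(1+\vr^6+\frac\vt\vr\Big)|\Grad\vr|^2 .
\]
Adding the three identities, we obtain
\begin{align}
\frac{\D\mathcal B}{\D t}&+\iO\Big[\Big(\frac1\tau-1\Big)\bS:\Ds\vu+\tvt\sigma_\delta+\ep G+\ep(\tvt-\vt)\Big(\frac1\vt-\vt^4\Big)\Big]\nonumber\\
&=\iO\Big[\vr\vg\cdot\vu-SD_t\tvt+\frac{\kappa_\delta}\vt\Grad\vt\cdot\Grad\tvt\Big]+\ep\iO\Big(s_m\Grad\tvt-\frac32\fm\Grad\vt\Big)\cdot\Grad\vr .\label{G5}
\end{align}
The product $(\tvt-\vt)(\vt^{-1}-\vt^4)$ is bounded from below. Since $s_m\lesssim1+Z^{-1/2}$, we have $s_m|\Grad\vr|\lesssim(1+\vt^{1/4})G^{1/2}$. The last term of \eqref{G5} is therefore at most
\begin{equation}\label{G6}
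C(\tvt)\sqrt\ep\,\Big(1+\iO(\sigma_\delta+\ep G)\Big).
\end{equation}

Take $\tvt=\lvt+(\vtB^N-\lvt)\Phi(\ell/h)$. By \eqref{A1} and \eqref{A2},
\[
\iO\kappa_\delta|\Grad\tvt|^2\lesssim(\zeta+h)^2\iO\sigma_\delta+C(\zeta,h).
\]
We fix $\zeta$ and $h$ so small that the conduction term is absorbed by the dissipation. By \eqref{M7}, the other two terms are bounded by $C\iO(1+\vr+\vt^3)(1+|\vu|)$. Here $\vt^3|\vu|$ is absorbed, up to a constant, because $\delta\iO\vt^8\lesssim1+\iO\sigma_\delta$. For small $\ep$ we arrive at
\begin{equation}\label{G7}
\frac{\D\mathcal B}{\D t}+c\iO\Big[\Big(\frac1\tau-1\Big)\bS:\Ds\vu+\sigma_\delta+\ep G\Big]\lesssim1+\|\vr\|_{L^{6/5}}^2 .
\end{equation}

Poincar\'e's inequality and the mass constraint give $\|\vr\|^8_{L^8}\lesssim1+\iO G$. Hence the time integral of the dissipation in \eqref{G7} is at most $C(\ep)$. So are $\iint(\vr e+\Pi_\delta)$ and $\tau^{-1}\iint|\Grad\vu|^2$.

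By \eqref{M6} and \eqref{M7}, the term $\tvt S$ in $\mathcal B$ is of lower order. Let $\mathcal B^*=\sup_t|\mathcal B|$. Then $\|\vr\|_{L^\infty L^{3/2}}\lesssim(1+\mathcal B^*)^{1/2}$, and \eqref{G7} gives
\[
\mathcal B^*\leq C(\ep)+\frac1T\iT\mathcal B\leq C(\ep)\big(1+\|\vr\|_{L^\infty L^{3/2}}\big).
\]
Thus $\mathcal B^*\leq C(\ep)$. The momentum equation now bounds $\vu$ in $W^{1,2}(S_T;X_N)$ independently of $R$. For large $R$ this forces $\tau=1$, and \eqref{G1}--\eqref{G3} is solved.

\subsection{The limit $N\to\infty$}

The densities are bounded in $L^2W^{1,2}\cap L^\infty L^8$, and $\vr_N^4$ is bounded in $L^2W^{1,2}$. By \eqref{G1} and interpolation, they converge strongly in $L^9L^9$. Lemma \ref{L1} gives a.e.\ convergence of the temperatures.

In conservative form, the inertial terms of \eqref{G3} are $\partial_t((\vr+\frac1N)\vu)+\Div(\vu\otimes\vc J)$. The Arzel\`a--Ascoli theorem gives $(\vr_N+\frac1N)\vu_N\to\vr\vu$ in $C_{\rm weak}(S_T;L^{5/4})$. The product $\vu_N\otimes\Grad\vr_N=\Grad(\vr_N\vu_N)-\vr_N\Grad\vu_N$ converges in distributions, and Section \ref{CT} handles the remaining terms. In \eqref{G5} we use $\tvt+\vtB^N-\vtB$, where $\tvt$ is as in Definition \ref{D1}.

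Denote the limit by $(\vr,\vt,\vu)$ again, and set
\[
Y=1+\iT\|\vr\|^2_{L^{6/5}},\qquad E_\ep=1+\esup_t\iO\cE_\delta .
\]
The limit has the following properties, with constants independent of $\ep$.
\begin{itemize}
\item It solves \eqref{G1}, and it solves \eqref{w2} with the pressure $p_\delta$ and the convective flux $\vu\otimes\vc J$.
\item By \eqref{G7},
\begin{equation}\label{G8}
\iint\big(\sigma_\delta+\ep|\Grad\vr|^2\big)\lesssim Y,\qquad E_\ep\lesssim Y+\iint\cE_\delta .
\end{equation}
\item The $\delta$--version of \eqref{w3} holds with an additional source $-\ep\vt^4$ and an additional flux of $L^1$--norm $O(\sqrt\ep\,Y)$. By \eqref{G6}, the $\delta$--version of \eqref{w4} holds up to $O(\sqrt\ep\,Y)$ for each fixed choice of test functions.
\item $\iint\vr\,\Div\vu\leq0$. This follows by testing \eqref{G1} with $\log\vr_N$ before the limit.
\end{itemize}

\subsection{The limit $\ep\to0$}

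Interpolation between $L^1$ and $L^8$ gives $Y\lesssim E_\ep^{1/20}$. We test the momentum equation with $\bfphi=\mathfrak B[\vr-M_0/|\Omega|]$, where $\mathfrak B$ is the Bogovskii operator \cite[Chapter III]{G}. Then $\partial_t\bfphi=-\mathfrak B[\Div\vc J]$. The functions $\vr\vu$, $\vc J$, $\partial_t\bfphi$ and $|\vu||\Grad\bfphi|$ have $L^2L^2$--norms $\lesssim E_\ep^{1/8}Y^{1/2}$. Also $\|\bS\|_{L^1L^{3/2}}\lesssim Y$ and $\|\Grad\bfphi\|_{L^\infty L^8}\lesssim E_\ep^{1/8}$. Hence
\[
\iint\vr^9\lesssim\iint p_\delta+E_\ep^{1/4}Y\lesssim\iint\vr^8+E_\ep^{3/10}.
\]
Since $\iint\vr|\vu|^2\lesssim E_\ep^{1/8}Y$, inequality \eqref{G8} yields $E_\ep\lesssim E_\ep^{3/10}$. Thus $E_\ep$, $Y$ and $\iint\vr^9$ are bounded uniformly in $\ep$.

Lemma \ref{L1} gives $\vt_\ep\to\vt$ a.e. The limit density is square integrable, so it satisfies \eqref{w1} by the DiPerna--Lions lemma \cite{DL}. Periodicity then gives $\iint\vr\,\Div\vu=0$, and therefore
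\[
\iint\big(\Ov{\vr\,\Div\vu}-\vr\,\Div\vu\big)\leq0 .
\]
On the other hand, \eqref{A4} and the monotonicity of the pressure give
\[
\Big(\frac43\mu+\eta\Big)\big(\Ov{\vr\,\Div\vu}-\vr\,\Div\vu\big)\geq\delta\big(\Ov{\vr^3}-\Ov{\vr^2}\,\vr\big)\geq0 .
\]
Hence $\Ov{\vr^3}=\Ov{\vr^2}\vr$, and $\vr_\ep\to\vr$ a.e. By Section \ref{CT}, the limit is a $\delta$--solution. This proves Proposition \ref{P1}.

\section{Uniform bounds}\label{U}

Let $(\vr,\vt,\vu)$ be a $\delta$--solution given by Proposition \ref{P1}, and set
\[
E=1+\esup_{t\in S_T}\iO\cE_\delta,\qquad D=1+\iint\sigma_\delta .
\]
Both numbers are finite. From now on, constants depend only on the data of Theorem \ref{T1}, and not on $\delta$ or on the solution. We extend $\vr$ and $\vu$ by zero outside $\Omega$.

We may assume $\nu\leq\frac13$, since \eqref{M5} and \eqref{M8} remain true if a larger $\nu$ is replaced by $\frac13$. Then
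\begin{equation}\label{U1}
\alpha\equiv\frac35(1-\nu)\in\Big[\frac25,\frac35\Big],\qquad \bar\beta\equiv\min\{\beta,4\}>4\alpha .
\end{equation}
Our aim is to prove $E+D\lesssim1$.

\subsection{Pressure near the wall}

\begin{Lemma}\label{L3}
We have $\iint|\bS|\lesssim D$. For $0<r\leq r_0$,
\begin{equation}\label{U2}
\frac1r\iT\int_{\Omega_r}\Big(1+p_\delta+|\bS|+\vr|\vu\cdot\Grad\ell|^2\Big)\lesssim E+D+\Big(\frac Dr\Big)^{1/2}.
\end{equation}
\end{Lemma}

\begin{proof}
We have $|\bS|\lesssim(1+f)|\Grad\vu|$, and \eqref{A1} gives $\iT\int_{\Omega_r}(1+f)^2\lesssim r+r^2D$. Both bounds on $\bS$ follow from the Cauchy--Schwarz inequality.

By approximation, \eqref{w2} holds for Lipschitz fields that vanish on $\partial\Omega$. Take $\bfphi=\xi(\ell)\min\{\ell/r,1\}\Grad\ell$, where $\xi$ is smooth, $\xi=1$ on $[0,r_0]$, and $\xi=0$ on $[2r_0,\infty)$. Then
\[
\Grad\bfphi=\frac1r\mathbf 1_{\Omega_r}\Grad\ell\otimes\Grad\ell+O(1).
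\]
The leading part produces the terms in \eqref{U2}. The bounded part and the force contribute $O(E+D)$.
\end{proof}

\subsection{Energy estimates}

\begin{Proposition}\label{P2}
We have
\begin{equation}\label{U3}
D\lesssim E^\alpha+\iint\vr|\vu|\lesssim E^{3/5},\qquad E\lesssim1+\iint\cE_\delta .
\end{equation}
\end{Proposition}

\begin{proof}
{\bf Step 1: the test temperature.}
Let
\[
m=|\Grad\vu|^2+|\Grad f|^2+\frac{|\vu|^2+f^2}{\ell^2},
\]
so that $\iint m\lesssim D$ by \eqref{A1}. We use three parameters: $\zeta\in(0,1)$, $h_0\in(0,r_0/2)$ and $A\geq1$. Until they are fixed in Step 2, the implied constants do not depend on them. Put $h=\min\{h_0,A^2/D\}$ and
\begin{align*}
\lambda(t,x)&=\frac{\ell(x)}A\iO\frac{\ell(y)\,m(t,y)}{(|x-y|+\ell(x)+\ell(y))^{d+1}}\,\D y,\\
L(t,x)&=\frac{\ell(x)}h+L_1(t,x),\qquad L_1(t,x)=\int_0^\infty\lambda(t+s,x)\Big(1+\frac{As}{\ell(x)}\Big)^{-2}\D s .
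\end{align*}
The function $L$ is $T$--periodic and continuous in $S_T\times\Omega$. Its gradient is locally bounded, and $\partial_tL\in L^1(S_T;L^\infty_{\rm loc}(\Omega))$. Differentiating the kernels and using $|\Grad\ell|\leq1$, we find
\begin{equation}\label{U4}
|\Grad L|\lesssim\frac L\ell,\qquad \partial_tL\leq-\lambda+\frac{2AL}\ell .
\end{equation}

Next, $\iT L_1=(\ell/A)\iT\lambda$, and $\int_{R^d}\ell(y)(|x-y|+\ell(y))^{-d-1}\D x\lesssim1$. Hence
\[
\iint\frac{L_1}{\ell^2}\lesssim\frac D{A^2}\leq\frac1h .
\]
The weight $w=\min\{L,1\}\mathbf 1_{\Omega_{2h}}$ obeys $w^{3/2}\lesssim(\ell/h)^{3/2}\mathbf 1_{\Omega_{2h}}+L_1$. Therefore
\begin{equation}\label{U5}
\iint\frac{w^{3/2}}{\ell^2}\lesssim\frac1h\leq\frac D{A^2}+\frac1{h_0}.
\end{equation}
The test temperature is
\begin{equation}\label{U6}
\tvt=\lvt+(\vtB-\lvt)\,\Phi(L).
\end{equation}
It takes values in $[\lvt,\uvt]$. It equals $\lvt$ wherever $L\geq1$, in particular outside $\Omega_h$. Its admissibility in \eqref{w4} is dealt with in Step 4.

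\medskip\noindent{\bf Step 2: heat conduction.}
By \eqref{A2} and \eqref{U4},
\[
|\Grad\tvt|\lesssim\frac{\min\{\zeta,C(\zeta)w\}}\ell+\mathbf 1_{\Omega_h}.
\]
Using $\kappa_\delta\lesssim1+H^2$, \eqref{A1} and \eqref{U5}, we obtain
\[
\iint\kappa_\delta|\Grad\tvt|^2\lesssim(\zeta+h_0)^2D+C(\zeta)\Big(\frac D{A^2}+\frac1{h_0}\Big).
\]
We fix $\zeta$ and $h_0$ small, and then $A$ large, so that
\begin{equation}\label{U7}
\iint\frac{\kappa_\delta}\vt|\Grad\vt||\Grad\tvt|\leq D^{1/2}\Big(\iint\kappa_\delta|\Grad\tvt|^2\Big)^{1/2}\leq\frac{\lvt}2D+C .
\end{equation}
From here on, constants may depend on these parameters. In particular, $h\approx1/D$.

\medskip\noindent{\bf Step 3: transport of entropy.}
We claim that
\begin{equation}\label{U8}
\iint S\,(-D_t\tvt)^+\lesssim(E+D)^\alpha .
\end{equation}
On $\{L\geq1\}$ we have $D_t\tvt=0$ a.e. On $\{L<1\}$, the bounds \eqref{U4} and $\Phi'<0$ give
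\[
-D_t\tvt\leq(\vtB-\lvt)|\Phi'(L)|\Big(C\frac L\ell(1+|\vu|)-\lambda\Big)+C(1+|\vu|).
\]
The last term can be included in the bracket, because $(\vtB-\lvt)|\Phi'|\gtrsim1$ and $L/\ell\geq1/h\geq1$. Since also $\lambda\geq L\lambda$ on this set,
\begin{equation}\label{U9}
(-D_t\tvt)^+\lesssim\frac w\ell\,\Xi\,\mathbf 1_{\Omega_h},\qquad \Xi=\big(C(1+|\vu|)-\ell\lambda\big)^+ .
\end{equation}

Let $W$ be a dyadic Whitney cube of $\Omega$ with side $r$, so that $\ell\approx r$ on $W$ and $\max_W\ell\leq2\min_W\ell$. Denote the mean value over $W$ by $\langle\cdot\rangle$. At a fixed time, set $q=\langle|\vu|^6+f^6\rangle^{1/6}$. Sobolev's inequality and the definition of $\lambda$ give
\[
q^2\lesssim r^2\langle m\rangle\lesssim\ell\lambda\quad\mbox{on}\ W .
\]
Moreover, by \eqref{M6} and \eqref{M7},
\[
S\lesssim1+f^3+p^\alpha(1+f)^{3\nu/2}.
\]
We show that
\begin{equation}\label{U10}
\langle S\,\Xi\rangle\lesssim\langle1+p\rangle^\alpha+r^2\langle m\rangle .
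\end{equation}

There are constants $q_0,c>0$ such that $\Xi\lesssim(|\vu|-cq^2)^+$ on $W$ whenever $q\geq q_0$. If $q\leq q_0$, then \eqref{U10} follows from $\Xi\lesssim1+|\vu|$ and H\"older's inequality, since $\alpha+\frac\nu4+\frac16\leq1$.

If $q\geq q_0$, then $\Xi\lesssim|\vu|^{j+1}q^{-2j}$ for each fixed $j\geq0$. The choice $j=2$ gives
\[
\langle(1+f^3)\,\Xi\rangle\lesssim q^{-4}\langle(1+f^3)|\vu|^3\rangle\lesssim q^2\lesssim r^2\langle m\rangle .
\]
The choice $j=1+\frac{3\nu}2$ gives
\[
\langle p^\alpha(1+f)^{3\nu/2}\,\Xi\rangle\lesssim q^{-2-3\nu}\big\langle p^\alpha(1+f)^{3\nu/2}|\vu|^{2+3\nu/2}\big\rangle\lesssim\langle p\rangle^\alpha .
\]
Here H\"older's inequality applies because $\alpha+\frac{2+3\nu}6=\frac{14}{15}-\frac\nu{10}<1$. This proves \eqref{U10}.

The cubes that meet $\Omega_h$ lie in $\Omega_{2h}$ and have sides $r\lesssim h$. By \eqref{U4}, on each such cube $w$ is comparable to $w_W(t)=\min_Ww(t,\cdot)$. We insert \eqref{U10} in \eqref{U9} and sum over these cubes. The terms $r^2\langle m\rangle$ contribute at most $Ch\iint m\lesssim1$.

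For the other terms, fix $r$ and sum over the cubes of side $r$. Their union lies in $\Omega_{r'}$ for some $r'\approx r$ with $r'\leq2h$. Since $1/(1-\alpha)\geq\frac32$, H\"older's inequality, \eqref{U2} and \eqref{U5} give
\begin{align*}
\frac1r\iT\sum_W|W|\,w_W\langle1+p\rangle^\alpha&\leq\Big(\frac1r\iT\int_{\Omega_{r'}}(1+p)\Big)^\alpha\Big(\frac1r\iT\sum_W|W|\,w_W^{3/2}\Big)^{1-\alpha}\\
&\lesssim\Big(E+D+\Big(\frac Dr\Big)^{1/2}\Big)^\alpha\Big(\frac rh\Big)^{1-\alpha}\lesssim(E+D)^\alpha\Big(\frac rh\Big)^{1-\frac{3\alpha}2}.
\end{align*}
The last step uses $1/h\lesssim D$. As $1-\frac{3\alpha}2\geq\frac1{10}$, the sum over dyadic $r\lesssim h$ converges, and \eqref{U8} follows.

\medskip\noindent{\bf Step 4: conclusion.}
Let $\chi_n=\min\{1,(n\ell-1)^+\}$ and $\tvt_n=\vtB+\chi_n(\tvt-\vtB)$. This function is continuous, takes values in $[\lvt,\uvt]$, and equals $\vtB$ near $\partial\Omega$. Its gradient is bounded, and $\partial_t\tvt_n\in L^1L^\infty$. Mollifying $\tvt_n-\vtB$ in time and using $S\in L^\infty L^{4/3}$, we see that $\tvt_n$ is admissible in \eqref{w4}.

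We have $|\tvt-\vtB|\lesssim w$ in $\Omega_h$ and $|\Grad\chi_n|\leq2/\ell$. For large $n$, replacing $\tvt$ by $\tvt_n$ therefore increases the left--hand sides of \eqref{U7} and \eqref{U8} by at most
\[
C\iT\int_{\Omega_{2/n}}\Big[S\Big(1+\frac{|\vu|}\ell\Big)+(\sigma_\delta\kappa_\delta)^{1/2}\Big(1+\frac w\ell\Big)\Big].
\]
The integrand is integrable by \eqref{A1}, \eqref{U5} and $S\in L^2L^2$. The last property follows from Proposition \ref{P1} and is used only qualitatively. So this error is less than $1$ for some $n$.

Since $S\geq0$, inequality \eqref{w4} now yields
\[
\frac{\D}{\D t}\iO(\cE_\delta-\tvt_nS)+\lvt\iO\sigma_\delta\leq F(t),
\]
where $F\geq0$ and
\[
\iT F\leq\frac{\lvt}2D+C(E+D)^\alpha+C\iint\vr|\vu| .
\]
Integration over $S_T$ gives the first inequality in \eqref{U3}. The second follows from $\iint\vr|\vu|\lesssim E^{1/2}$.

Finally, the essential supremum of $\iO(\cE_\delta-\tvt_nS)$ exceeds its mean value by at most $\iT F\lesssim E^{3/5}$. Since $0\leq\tvt_nS\leq\frac12\cE_\delta+C$, the last inequality in \eqref{U3} follows.
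\end{proof}

\subsection{Dispersion of mass}

We measure the concentration of mass by the potential
\[
V(t)=\sup_{x\in R^d}\iO\frac{\vr(t,y)}{|x-y|^{d-2+1/20}}\,\D y .
\]

\begin{Proposition}\label{P3}
We have $\iT V\lesssim E^{63/160}$.
\end{Proposition}

For $d=3$, the gain lies in the inequality $\frac{63}{160}<\frac25$. The energy bound alone gives an exponent larger than $\frac12$.

\begin{proof}
We use an elementary fact. Let $\rho\geq0$ have mass at most $M_0$, and mass at most $Bs^{\gamma_2}$ in every ball of radius $s$. Summing over dyadic annuli gives
\begin{equation}\label{U11}
\sup_x\int\frac{\rho(y)}{|x-y|^{\gamma_1}}\,\D y\lesssim B^{\gamma_1/\gamma_2}\qquad\mbox{for}\ 0<\gamma_1<\gamma_2 .
\end{equation}
By H\"older's inequality, one may always take $B\approx\|\rho\|_{L^{5/3}}$ and $\gamma_2=\frac{2d}5$. For $d=2$ this gives $V\lesssim E^{3/80}$, which suffices.

Let $d=3$. The same choice gives $\vr*|x|^{-1}\lesssim E^{1/2}$. For $0<r\leq r_0$, put
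\begin{equation}\label{U12}
\chi=\min\{1,(2\ell/r-1)^+\}\ \mbox{in}\ \Omega,\qquad \chi=0\ \mbox{outside}\ \Omega .
\end{equation}
In this proof we take $r=r_0E^{-1/4}$. By \eqref{U3}, the right--hand side of \eqref{U2} is then $\lesssim E$.

Let $\Psi(z)=(|z|^2+\iota^2)^{1/2}$ with $\iota>0$. Then $|\nabla\Psi|\leq1$, $0\leq\nabla^2\Psi\lesssim|z|^{-1}$ and $\Delta\Psi\geq2/\Psi$. We test \eqref{w2} with the Lipschitz field
\[
\bfphi=\chi\,\vc A,\qquad \vc A=\nabla\Psi*(\chi\vr),\qquad |\vc A|\leq M_0 .
\]
The equation of continuity gives
\[
\partial_t\vc A=-\nabla^2\Psi*(\chi\vr\vu)+\nabla\Psi*(\vr\vu\cdot\Grad\chi).
\]
Symmetrizing in $x$ and $y$, we obtain
\begin{align*}
\iO\vr\vu\cdot D_t\bfphi={}&\frac12\iO\iO(\chi\vr)(x)(\chi\vr)(y)\,\nabla^2\Psi(x-y):\big(\vu(x)-\vu(y)\big)^{\otimes2}\,\D x\,\D y\\
&+\iO\vr(\vu\cdot\Grad\chi)(\vu\cdot\vc A)+\iO\chi\vr\vu\cdot\nabla\Psi*(\vr\vu\cdot\Grad\chi).
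\end{align*}
The first term is nonnegative. The other two involve the normal component $\vu\cdot\Grad\ell$ in $\Omega_r$. Their time integrals are bounded in absolute value by
\[
\frac{CE^{1/2}}r\Big(\iT\int_{\Omega_r}\vr|\vu\cdot\Grad\ell|^2\Big)^{1/2}\lesssim Er^{-1/2}\lesssim E^{9/8}.
\]
The remaining error terms satisfy
\[
\iint(p_\delta+|\bS|)|\Grad\chi||\vc A|\lesssim E,\qquad \iint|\bS||\Grad\vc A|\lesssim DE^{1/2}\lesssim E^{11/10},\qquad \iint\vr(1+|\vu|)|\bfphi|\lesssim E^{1/2}.
\]
Consequently, $\iint\chi p_\delta\,\Delta\Psi*(\chi\vr)\lesssim E^{9/8}$. Let $\iota\to0$, and write $\vr_1=\vr\mathbf 1_{\Omega\setminus\Omega_r}$ and $\vr_2=\vr\mathbf 1_{\Omega_r}$. We conclude that
\begin{equation}\label{U13}
\iT Q\lesssim E^{9/8},\qquad Q(t)=\iO\iO\frac{\vr_1^{5/3}(t,x)\,\vr_1(t,y)}{|x-y|}\,\D x\,\D y .
\end{equation}

If $\vr_1$ has mass $M$ in a ball of radius $s$, then Jensen's inequality gives $Q\gtrsim M^{8/3}s^{-3}$. Thus \eqref{U11} applies to $\vr_1$ with $B\approx Q^{3/8}$ and $\gamma_2=\frac98$. It applies to $\vr_2$ with $B\approx\|\vr_2\|_{L^{5/3}}$ and $\gamma_2=\frac65$. With $\gamma_1=\frac{21}{20}$, we obtain
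\[
V\lesssim Q^{7/20}+\Big(\int_{\Omega_r}\vr^{5/3}\Big)^{21/40}.
\]
By \eqref{U2}, $\iT\int_{\Omega_r}\vr^{5/3}\lesssim rE\lesssim E^{3/4}$. Jensen's inequality in time finishes the proof, because $\frac98\cdot\frac7{20}=\frac34\cdot\frac{21}{40}=\frac{63}{160}$.
\end{proof}

We now convert this into bounds involving the velocity. Let $I(z)=|z|^{1-d-1/40}$ and $v=I*|\Grad\vu|$. The composition formula for Riesz kernels gives $I*I=c|z|^{2-d-1/20}$. By Schur's test with the weight $\sqrt\vr$, the operator $\phi\mapsto\sqrt\vr\,(I*I)*(\sqrt\vr\,\phi)$ has norm at most $cV$ on $L^2$. Hence, by the $TT^*$ argument,
\begin{equation}\label{U14}
\iO\vr v^2\lesssim V\iO|\Grad\vu|^2 .
\end{equation}

For a.e.\ $x$ and all $s>0$, the standard potential estimate reads
\[
s^{-d}\int_{B(x,s)}|\vu(x)-\vu(y)|\,\D y\lesssim\int_{B(x,s)}\frac{|\Grad\vu(y)|}{|x-y|^{d-1}}\,\D y\leq s^{1/40}v(x).
\]
Taking $s\approx{\rm diam}\,\Omega$ bounds $|\vu(x)|$, and summing over dyadic $s\lesssim{\rm diam}\,\Omega$ bounds the singular integral below. Thus, for a.e.\ $x\in\Omega$,
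\begin{equation}\label{U15}
|\vu(x)|+\iO\frac{|\Grad\vu(y)|}{|x-y|^{d-1}}\,\D y+\iO\frac{|\vu(x)-\vu(y)|}{|x-y|^d}\,\D y\lesssim v(x).
\end{equation}

There are two consequences. First, $\iint\vr|\vu|\lesssim(D\iT V)^{1/2}\lesssim D^{1/2}E^{1/5}$. Since $\alpha\geq\frac25$, inequality \eqref{U3} improves to
\begin{equation}\label{U16}
D\lesssim E^\alpha .
\end{equation}
Second, by \eqref{U14} and Proposition \ref{P3},
\begin{equation}\label{U17}
\iint\vr|\vu|^2\lesssim\iint\vr|\vu|v\lesssim E^{1/2}\Big(D\iT V\Big)^{1/2}\lesssim E^{\frac12+\frac3{10}+\frac{63}{320}}=E^{\frac{319}{320}}.
\end{equation}

\subsection{Pressure estimates}

Let $r\in(0,r_0]$ and $R\geq1$ be constants to be chosen, and let $\chi$ be given by \eqref{U12}. Let $b=b(\vr)$ be a smooth cut--off with $0\leq b\leq1$, $b=0$ for $\vr\leq R$, $b=1$ for $\vr\geq2R$, and $|\vr b'|\lesssim1$. Let $\Delta_x^{-1}$ be the convolution with the fundamental solution $\Gamma$ of the Laplacian in $R^d$. We test \eqref{w2} with
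\[
\bfphi=\chi\,\vc B,\qquad \vc B=\Grad\Delta_x^{-1}b .
\]
This is legitimate by density. Indeed, $\Grad\bfphi\in L^\infty L^q$ for all $q<\infty$, $\partial_t\bfphi\in L^2L^6$ by \eqref{w1}, and $p_\delta\in L^{9/8}L^{9/8}$.

The mass constraint gives $|\vc B|\lesssim\|b\|_{L^4}\lesssim R^{-1/4}$ in $\Omega$. By \eqref{w1},
\[
D_t\vc B(x)=\iO\nabla^2\Gamma(x-y)\big(\vu(x)-\vu(y)\big)\,b(y)\,\D y+\Grad\Delta_x^{-1}\big[(b-\vr b')\Div\vu\big](x),
\]
because the local parts of the two singular integrals cancel. Thus \eqref{U15} gives $|D_t\vc B|\lesssim v$, and the corresponding term in \eqref{w2} is controlled by \eqref{U17}.

The terms containing $\Grad\chi$ and either $p_\delta$ or $\vr\vu\otimes\vu$ are $\lesssim r^{-1}R^{-1/4}E$. The viscous term is at most $C(r)\|\bS\|_{L^2L^{4/3}}\leq C(r)E^{1/4}D^{1/2}$, and the force term is $\lesssim E^{1/2}$. Therefore
\[
\iint\chi\,b\,p_\delta\lesssim r^{-1}R^{-1/4}E+C(r)E^{319/320}.
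\]

Where $\chi b\neq1$, either $x\in\Omega_r$ or $\vr<2R$. In the first region we use \eqref{U2}. In the second, $p_\delta\lesssim C(R)+\vt^4$. It follows that
\begin{equation}\label{U18}
\iint p_\delta\lesssim\big(r+r^{-1}R^{-1/4}\big)E+C(r,R)E^{319/320}+\iint\vt^4 ,
\end{equation}
where the implied constant is independent of $r$ and $R$.

\subsection{Uniform bounds for $\delta\to0$}

By \eqref{A1} and Sobolev's inequality, $\|\vt\|^\beta_{L^{3\beta}}\lesssim1+\iO\sigma_\delta$. Since $3\beta\geq4$, inequality \eqref{U16} gives
\begin{equation}\label{U19}
\iint\vt^4\leq\|\vt\|_{L^\infty L^4}^{4-\bar\beta}\iT\|\vt\|_{L^4}^{\bar\beta}\lesssim E^{1-\bar\beta/4}D\lesssim E^{1-\bar\beta/4+\alpha}.
\end{equation}
We have $\cE_\delta\lesssim\vr|\vu|^2+p_\delta$. Combining \eqref{U3} with \eqref{U17}--\eqref{U19}, we obtain
\[
E\leq C\big(r+r^{-1}R^{-1/4}\big)E+C(r,R)\big(E^{319/320}+E^{1-\bar\beta/4+\alpha}\big).
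\]
Choose $r$ small, and then $R$ large, so that the first term on the right is at most $E/2$. By \eqref{U1}, both remaining exponents are less than one. Hence
\begin{equation}\label{U20}
\esup_{t\in S_T}\iO\cE_\delta+\iint\sigma_\delta\lesssim1\qquad\mbox{uniformly in}\ \delta\in(0,1].
\end{equation}

\section{Convergence}\label{C}

Let $(\vr_\delta,\vt_\delta,\vu_\delta)$ be the solutions from Proposition \ref{P1}. By \eqref{U20}, the bounds of Section \ref{CT} hold, and Lemma \ref{L1} gives $\vt_\delta\to\vt$ a.e.

As in \cite[Section 4.3]{FGS}, we test \eqref{w2} with
\[
\bfphi=\mathfrak B\Big[\vr_\delta^{1/15}-\frac1{|\Omega|}\iO\vr_\delta^{1/15}\Big].
\]
Then $\Grad\bfphi$ is bounded in $L^\infty L^{15}$, and $\partial_t\bfphi$ is bounded in $L^2L^{30/7}$ by \eqref{w1}. On the other side, $\vr_\delta\vu_\delta$, $\vr_\delta|\vu_\delta|^2$ and the viscous stress are bounded in $L^2L^{30/23}$, $L^1L^{15/14}$ and $L^2L^{4/3}$, respectively. Hence $\iint p_\delta\,\vr_\delta^{1/15}\lesssim1$.

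Together with the bound on $\vt_\delta$ in $L^{14/3}L^{14/3}$, this bounds $p_\delta$ in $L^qL^q$ for some $q>1$. It also shows that the artificial pressure and $\Pi_\delta(\vr_\delta)$ tend to zero in $L^1$. The sequence $\delta\vt_\delta^8$ is equi--integrable and tends to zero a.e., so the artificial heat flux vanishes in $L^1$ as well.

It remains to prove the strong convergence of the densities. We follow \cite[Section 3.7]{FN}, with periodicity taking the place of initial data as in \cite{FMNP}. Put
\[
J_k=\limsup_{\delta\to0}\iint\frac{|T_k(\vr_\delta)-T_k(\vr)|^{8/3}}{1+\vt}.
\]
Since $\vt\in L^4L^4$, H\"older's inequality gives
\begin{equation}\label{C1}
\limsup_{\delta\to0}\|T_k(\vr_\delta)-T_k(\vr)\|_{L^{32/15}L^{32/15}}\lesssim J_k^{3/8}.
\end{equation}
By \eqref{M6}, the function $p-c\vr^{5/3}$ is nondecreasing in $\vr$ for some $c>0$. We use this monotonicity, the convexity of $\vr^{5/3}$, the concavity of $T_k$, and \eqref{A4}, to obtain
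\begin{equation}\label{C2}
J_k\lesssim\iint\frac{\Ov{p\,T_k(\vr)}-\Ov p\ \Ov{T_k(\vr)}}{\frac43\mu(\vt)+\eta(\vt)}=\iint\Big(\Ov{T_k(\vr)\Div\vu}-\Ov{T_k(\vr)}\,\Div\vu\Big).
\end{equation}
By \eqref{C1}, the right--hand side is $\lesssim J_k^{3/8}$. Thus $J_k\lesssim1$ uniformly in $k$, and Lemma \ref{L2}(ii) shows that $(\vr,\vu)$ satisfies \eqref{w1}.

Every periodic solution of \eqref{w1} satisfies $\iint T_k(\vr)\Div\vu=0$. To see this, approximate $T_k$ uniformly by functions $\tilde T$ that vanish near zero and are constant for large arguments. Then take $\varphi=1$ and $b(z)=z\int_0^z\tilde T(y)y^{-2}\D y$.

Applying this identity to the sequence and to its limit turns \eqref{C2} into
\[
J_k\lesssim\iint\big(T_k(\vr)-\Ov{T_k(\vr)}\big)\Div\vu\lesssim\big\|T_k(\vr)-\Ov{T_k(\vr)}\big\|_{L^2L^2}.
\]
The function in the last norm tends to zero in $L^1$ as $k\to\infty$, and it is bounded in $L^{32/15}$ by \eqref{C1}. Hence $J_k\to0$, and $\vr_\delta\to\vr$ in $L^1(S_T\times\Omega)$.

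By Section \ref{CT}, and since $\sigma_\delta\geq\sigma$, the limit $(\vr,\vt,\vu)$ satisfies all the conditions of Definition \ref{D1}. Its mass is $M_0$. Theorem \ref{T1} is proved.

\section{Concluding remarks}

The entropy production controls $\vt$ in $L^2W^{1,2}$, the class required in Definition \ref{D1}, through the assumption $\beta\geq2$. For $\nu>\frac16$, Theorem \ref{T1} covers this whole range. We make no claim for $\beta<2$.

The following cases are not covered.
\begin{itemize}
\item If the entropy tends to zero more slowly, the exponents $2\leq\beta\leq\frac{12}5(1-\nu)$ remain open. The second condition in \eqref{M8} is used only to make the exponent in \eqref{U19} less than one. It balances the radiation energy against the cost \eqref{U8} of the entropy stored near the wall. We do not know whether it is necessary.
\item The Third law enters through the sign $S\geq0$, which allows us to discard the positive part of $D_t\tvt$. As in \cite{FGS}, equations of state whose entropy is unbounded from below are excluded.
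\end{itemize}

\end{document}
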